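# A short proof of the risk bound for the data-driven wavelet-Fisz estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fryzlewicz's data-driven wavelet-Fisz estimator denoises a signal whose noise variance is an unknown function of its mean. His main theorem gives the mean-square rate $(\log n/n)^{2m/(2m+1)}$ over Besov balls $B^m_{p,q}$. We give a short, self-contained proof for the same estimator and tuning range, under fewer hypotheses. The proof rests on one elementary Chernoff bound and a count of exceptional coefficients. It covers every $p\ge1$, and every case with $p<1$ in which the statement is true. We give counterexamples for the remaining cases.

## 1. Previous results and what is new

The result in question is Theorem 3 of Fryzlewicz [F08]. The only proof I know is the original one, which uses ten lemmas and has two parts.

- An exponential inequality is proved for the Nadaraya–Watson estimator of the variance function. This uses Rosenthal's inequality with constants of optimal order, a splitting argument for dependent sums, and three applications of a large-deviation theorem of Rudzkis, Saulis and Statulevičius.
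- Two risk theorems, for deterministic and for random thresholds, then give the rate. Their proofs are omitted and referred to Neumann's Gaussian-approximation theory [N96].

Related results do not cover this estimator. Delyon and Juditsky [DJu96] and Averkamp and Houdré [AH05] obtain Besov rates in non-Gaussian noise with deterministic thresholds. Reynaud-Bouret and Rivoirard [RR10] prove an oracle inequality with random thresholds, for Poisson data and a threshold constant strictly above the universal one. Fryzlewicz [F17] treats a different estimator of piecewise constant Poisson intensities.

**The new proof** replaces both parts of the original. It rests on two observations.

1. The preliminary estimates can be controlled one at a time by a union bound. After that, the analysis of the variance estimator is deterministic, and no inequality for dependent sums is needed.
2. A wrongly thresholded coefficient costs only $O(\log n/n)$, so we can afford $n^\eta$ of them for a small $\eta>0$. An upper tail bound suffices to count them. No Gaussian approximation, and no comparison with a deterministic-threshold estimator, is needed.

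No probabilistic or statistical result is imported beyond the Markov and Cauchy–Schwarz inequalities. The proof also gives three further results:

- an oracle inequality for the estimator;
- the removal of Assumptions 2(ii), 2(iv), 7, 8 and 9 of [F08], and a weakening of Assumption 3;
- together with Section 4, the exact range of $(m,p,q)$ for which the theorem holds.

**Borrowed ideas.** One-sided truncation in a Chernoff bound goes back to Fuk and Nagaev [FN71], and truncation is used for wavelet thresholding in [AH05]. The oracle risk and its evaluation on Besov balls follow [DJo94, DJKP95]. Counting the supports on which the signal oscillates appears in [N96, F08]. The comparison of estimated with ideal kernel weights appears in [F08]. What we need of each is proved below.

## 2. The statement

### The estimator

Let $n=2^J$. We observe
$$X_t=\alpha_t+\xi_t,\qquad \alpha_t=\alpha(t/n),\qquad t=1,\dots,n,$$
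where the $\xi_t$ are independent and centred, with $\operatorname{Var}\xi_t=h(\alpha_t)$. Both $\alpha$ and $h$ are unknown.

Let $\phi,\psi$ be bounded, compactly supported, orthonormal father and mother wavelets. They satisfy the standard identities $\int\psi=0$ and $\sum_{t\in\mathbb Z}\phi(\cdot-t)=1$. Periodisation gives an orthonormal basis of $L_2[0,1]$, consisting of $\psi_{-1,1}=1$ and the functions $\psi_i$, where $i=(j,k)$, $j\ge0$ and $1\le k\le2^j$. See [D92].

The discrete wavelet transform is the orthogonal matrix $a_{it}=\langle\psi_i,\phi_{Jt}\rangle$, $j<J$. Write
$$Y_i=\sum_ta_{it}X_t=\mu_i+e_i,\qquad \mu_i=\mathbb EY_i .$$
Given a cut-off level $J^*$, put
$$I=\{(j,k):0\le j<J^*\},\qquad N=\#I,\qquad L=\sqrt{2\log N}.$$

The variance function is estimated by
$$\hat h(u)=\frac{\sum_tW(\hat\alpha_t-u)\,\hat\xi_t^2}{\sum_tW(\hat\alpha_t-u)},$$
where
$$W(x)=\frac{K(x/b)}{nb},\qquad \hat\alpha_t=\frac1{2M+1}\sum_{|v-t|\le M}X_v,\qquad \hat\xi_t=X_t-\hat\alpha_t .$$
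Near the endpoints the window may be wrapped, reflected or truncated. The ratio $0/0$ may be given any nonnegative value.

For $i\in I$, weights $\kappa_{it}$ define a local mean and a threshold:
$$\hat u_i=\sum_t\kappa_{it}X_t,\qquad u_i=\mathbb E\hat u_i,\qquad \lambda_i=\hat h(\hat u_i)^{1/2}L .$$
Let $\hat\mu_i$ be either $Y_i\mathbf 1\{|Y_i|\ge\lambda_i\}$ (hard rule) or $\operatorname{sign}(Y_i)(|Y_i|-\lambda_i)_+$ (soft rule). The estimator is
$$\bar\alpha=n^{-1/2}\Big(Y_{-1,1}+\sum_{i\in I}\hat\mu_i\psi_i\Big).$$

### Hypotheses

The brackets name the assumptions of [F08] that imply each hypothesis.

- **(H1)** The function $\alpha$ has bounded variation and takes values in a compact interval $U$, on which $h$ is positive and continuous. [1, 2(i), 2(iii)]
- **(H2)** For every $l$ there is a constant $C_l$ with $\mathbb E|\xi_t|^l\le C_l$ for all $n,t$. [3]
- **(H3)** We have $0\le\kappa_{it}\le C2^j/n$ and $\sum_t\kappa_{it}=1$, and $\kappa_{it}=0$ whenever $a_{it}=0$. [5]
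- **(H4)** The kernel $K\ge0$ is Lipschitz and vanishes outside $[-\frac12,\frac12]$. Moreover, $D_i:=\sum_tW(\alpha_t-u_i)\ge c_1>0$ for all $i\in I$. [6, 10, 11]
- **(H5)** We have $2^{J^*}\asymp n^{1-\epsilon}$, $M\asymp n^\vartheta$ and $b\asymp n^{-\zeta}$, where
$$0<\epsilon\le\tfrac13,\qquad 0<2\zeta<\rho:=\min\{\vartheta/2,\ 1-\vartheta,\ \epsilon/2\}.$$
This is exactly the admissible set (15) of [F08].

As in the proofs of [F08], $K$ is Lipschitz as a function on $\mathbb R$, and $M$ and $b$ have the exact orders stated.

Throughout, $n$ is large. The symbols $\lesssim$, $\asymp$, $O$ and $o$ denote deterministic bounds. These are uniform in $i$ and $t$, and in all signals and noise laws satisfying the hypotheses with the same $U$, $h$ and constants. Suprema over $\alpha$ are taken within such a class.

### Results

Let $\theta_i=\langle\alpha,\psi_i\rangle$, $\theta_j=(\theta_{jk})_k$ and $\delta^2=\log n/n$. Define
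$$R(\theta)=\sum_{i\in I}\min(\theta_i^2,\delta^2)+\sum_{j\ge J^*}\|\theta_j\|_2^2 .$$
For $m>0$ and $0<p,q\le\infty$, put $s=m+\frac12-\frac1p$. The Besov ball $\mathcal F$ of radius $C_0$ is defined by
$$\big\|\big(2^{js}\|\theta_j\|_p\big)_{j\ge0}\big\|_{\ell^q}\le C_0 .$$

**Theorem.** *Assume (H1)–(H5). For either thresholding rule and every fixed $\eta\in(0,1)$,*
$$\mathbb E\|\bar\alpha-\alpha\|_{L_2}^2\lesssim R(\theta)+n^{\eta-1}.\tag{1}$$
*Consequently,*
$$\sup_{\alpha\in\mathcal F}\mathbb E\|\bar\alpha-\alpha\|_{L_2}^2\lesssim(\log n/n)^{2m/(2m+1)}\tag{2}$$
*whenever $p\ge1$ or $m\le1$. In the remaining case $p<1<m$, the bound (2) holds if both of the following hold:*

- **(a)** *either $s>0$, or $s=0$ and $q\le p$;*
- **(b)** $(1-\epsilon)\max(1,2s)\ge 2m/(2m+1)$.

The bound (2) is Theorem 3 of [F08]. It is printed there without conditions (a) and (b). Section 4 shows that it is false if $p<1<m$ and either condition fails, so no valid case is lost.

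## 3. The proof

### Step 1. Consequences of bounded variation

Let $Q_{jk}$ be the set of points of $[0,1]$ within circular distance $A2^{-j}$ of $k2^{-j}$. Choose the constant $A$ so that $Q_i$ contains the supports of $\phi_i$ and $\psi_i$, and every $t/n$ with $a_{it}\ne0$.

Let $\omega_i$ be the oscillation of $\alpha$ on $Q_i$. At each level the sets $Q_i$ have bounded overlap, so
$$\sum_k\omega_{jk}\lesssim1\qquad(j\ge0).\tag{3}$$
Since $\int\psi_i=0$, we have $|\theta_i|\le\omega_i\|\psi_i\|_1$. Also $|a_{it}|\le\|\psi_i\|_\infty\|\phi_{Jt}\|_1$. Hence
$$\|\theta_j\|_1\lesssim2^{-j/2},\qquad |a_{it}|\lesssim(2^j/n)^{1/2}.\tag{4}$$

The function $\alpha^{(n)}=n^{-1/2}\sum_t\alpha_t\phi_{Jt}$ has wavelet coefficients $\theta'_i=n^{-1/2}\mu_i$ for $j<J$, and $\theta_i'=0$ for $j\ge J$. Because $n^{-1/2}\sum_t\phi_{Jt}=1$, we have $|\alpha^{(n)}-\alpha|\lesssim\sum_t\omega_{Jt}\mathbf 1_{Q_{Jt}}$. The triangle inequality and (3) give
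$$\|\theta'-\theta\|_2=\|\alpha^{(n)}-\alpha\|_{L_2}\lesssim n^{-1/2}.\tag{5}$$

### Step 2. One tail bound

**Lemma 1.** *Let $Z_1,\dots,Z_n$ be independent and centred, with moments bounded as in (H2). Let $S=\sum_tc_tZ_t$ with deterministic $c_t$. Suppose that $\operatorname{Var}S\le\sigma^2$ and $\max_t|c_t|\lesssim\sigma n^{-\gamma}$ for a fixed $\gamma>0$. Then*
$$\mathbb P(|S|>\sigma x)\lesssim e^{-x^2/2}\qquad\text{for }0<x\le\sqrt{6\log n}.$$

*Proof.* Take $\sigma=1$. Put $\tau=1/\log n$ and $T_t=\min(xc_tZ_t,\tau)$. Then $\mathbb ET_t\le0$ and $\sum_t\mathbb ET_t^2\le x^2$. Since $e^z\le1+z+e^\tau z^2/2$ for $z\le\tau$,
$$\mathbb P\Big(\sum_tT_t>x^2\Big)\le e^{-x^2}\prod_t\mathbb Ee^{T_t}\le e^{-x^2+e^\tau x^2/2}\lesssim e^{-x^2/2}.$$
The last step uses $\tau x^2\le6$. By Markov's inequality with a fixed moment $l>4/\gamma$,
$$\mathbb P\Big(\sum_tT_t\ne xS\Big)\lesssim n\,(xn^{-\gamma}/\tau)^l\lesssim n^{-3}\le e^{-x^2/2}.$$
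Add the two bounds, and repeat for $-S$. ∎

We will use the following special case for weighted averages. If $c_t\ge0$, $\sum_tc_t\le1$ and $\max_tc_t\lesssim n^{-\gamma}$, then the lemma applies with $\sigma=Cn^{-\gamma/2}$ and with $\gamma/2$ in place of $\gamma$. It gives
$$|S|\lesssim n^{-\gamma/2}\sqrt{\log n}\quad\text{with probability }1-O(n^{-3}).\tag{6}$$

### Step 3. The variance estimate

**Lemma 2.** *There is an event $G$ with $\mathbb P(G^c)\lesssim n^{-2}$ on which, for all $i\in I$,*
$$|e_i|\lesssim\sqrt{\log n}\qquad\text{and}\qquad\hat h(\hat u_i)=h(u_i)+o(1).$$

*Proof.* Fix $\beta>0$ with $2\beta+2\zeta<\rho$, and put $w_{it}=W(\alpha_t-u_i)$. Let $G$ be the event that, for all $t$ and all $i\in I$,
$$|\xi_t|\le n^\beta,\qquad |e_i|\le C\sqrt{\log n},\tag{7}$$
$$|\hat\alpha_t-\mathbb E\hat\alpha_t|\le Cn^{-\rho}\sqrt{\log n},\qquad|\hat u_i-u_i|\le Cn^{-\rho}\sqrt{\log n},\tag{8}$$
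$$\Big|\sum_t\frac{w_{it}}{D_i}\big(\xi_t^2-h(\alpha_t)\big)\Big|\le C\sqrt{\frac{\log n}{nb}}.\tag{9}$$

These are $O(n)$ inequalities, and for large $C$ each fails with probability $O(n^{-3})$. For (7), use Markov's inequality, and Lemma 1 with $|a_{it}|\lesssim n^{-\epsilon/2}$. For (8) and (9), use (6): the three families of weights are $O(n^{-\vartheta})$, $O(n^{-\epsilon})$ and $O(1/(nb))$. Thus $\mathbb P(G^c)\lesssim n^{-2}$.

Now work on $G$ and fix $i$. Put
$$d_t=|\hat\alpha_t-\alpha_t|+|\hat u_i-u_i|,\qquad \hat w_t=W(\hat\alpha_t-\hat u_i).$$
For $M<t\le n-M$, the bias $|\mathbb E\hat\alpha_t-\alpha_t|$ is at most the variation of $\alpha$ over the window. For the other $2M$ values of $t$ it is $O(1)$. The biases therefore sum to $O(M)$. Since $M/n\lesssim n^{-\rho}$, (8) gives
$$\max_td_t\lesssim1,\qquad\frac1n\sum_td_t\lesssim n^{-\rho}\sqrt{\log n}.$$

By (H4) and (7),
$$|\hat w_t-w_{it}|\lesssim\frac{d_t}{nb^2},\qquad\hat w_t\lesssim\frac1{nb},\qquad|\hat\xi_t^2-\xi_t^2|\le d_t(2|\xi_t|+d_t)\lesssim n^\beta d_t .$$
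Summing over $t$,
$$\Big|\sum_t\hat w_t-D_i\Big|+\Big|\sum_t\hat w_t\hat\xi_t^2-\sum_tw_{it}\xi_t^2\Big|\lesssim\frac{n^{2\beta}}{nb^2}\sum_td_t\lesssim n^{2\beta+2\zeta-\rho}\sqrt{\log n}=o(1).$$

Finally, $w_{it}=0$ unless $|\alpha_t-u_i|\le b/2$. So (9) and the uniform continuity of $h$ give $D_i^{-1}\sum_tw_{it}\xi_t^2=h(u_i)+o(1)$. Dividing the numerator and denominator of $\hat h(\hat u_i)$ by $D_i\ge c_1$, we obtain
$$\hat h(\hat u_i)=\frac{h(u_i)+o(1)}{1+o(1)}=h(u_i)+o(1).\qquad∎$$

### Step 4. Counting exceptional coefficients: proof of (1)

Let $\sigma_i^2=\operatorname{Var}e_i=\sum_ta_{it}^2h(\alpha_t)$. Then $\sigma_i\asymp1$, and $L\asymp\sqrt{\log n}$. Call $i\in I$ *exceptional* if
$$\omega_i>1/\log n\qquad\text{or}\qquad|e_i|>\sqrt{1-\eta}\;\sigma_iL .$$
By (3), the first alternative holds for $O(\log n)$ indices per level. By Lemma 1, the second has probability $O(N^{\eta-1})$. Hence
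$$\mathbb E\,\#\{\text{exceptional }i\}\lesssim\log^2n+N^\eta\lesssim n^\eta/\log n,\tag{10}$$
where we used $N\lesssim n^{1-\epsilon}$.

*On $G$.* Both rules move $Y_i$ by at most $\lambda_i$. So Lemma 2 gives, for every $i\in I$,
$$|\hat\mu_i-\mu_i|\le\lambda_i+|e_i|\lesssim L.\tag{11}$$

Suppose that $i$ is not exceptional. By (H3), every $\alpha_t$ with $a_{it}\ne0$ lies within $\omega_i\le1/\log n$ of $u_i$. Thus $\sigma_i^2=h(u_i)+o(1)$, and Lemma 2 gives $\lambda_i=(\sigma_i+o(1))L$. It follows that
$$\lambda_i-|e_i|\ge cL$$
for a constant $c>0$ depending on $\eta$.

If $|\mu_i|<cL$, then $|Y_i|<\lambda_i$, so $\hat\mu_i=0$ and the error is $|\mu_i|$. If $|\mu_i|\ge cL$, or if $i$ is exceptional, use (11). In all cases,
$$(\hat\mu_i-\mu_i)^2\lesssim\min(\mu_i^2,\log n)+\log n\cdot\mathbf 1\{i\text{ exceptional}\}\qquad\text{on }G.\tag{12}$$

*Off $G$.* Both rules satisfy $|\hat\mu_i|\le|Y_i|$. By orthogonality,
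$$\sum_{i\in I}(\hat\mu_i-\mu_i)^2\le2\sum_t(X_t^2+\alpha_t^2).$$
The right side has second moment $O(n^2)$. By Cauchy–Schwarz, its expectation over $G^c$ is $O(n\,\mathbb P(G^c)^{1/2})=O(1)$.

*Summing up.* The coefficient $Y_{-1,1}$ is unbiased and has variance $O(1)$. Parseval's identity, (10) and (12) therefore give
$$\mathbb E\|\bar\alpha-\alpha^{(n)}\|_{L_2}^2\lesssim R(\theta')+n^{\eta-1}.\tag{13}$$
Since $R(\theta')\le2R(\theta)+2\|\theta'-\theta\|_2^2$, inequality (1) follows from (5). ∎

### Step 5. Besov balls: proof of (2)

Take $\eta=1/(2m+1)$ in (1). It remains to show that $R(\theta)\lesssim\delta^{4m/(2m+1)}$ on $\mathcal F$.

We first reduce to the case where $p\le2$ and (a) and (b) hold.

- If $m\le1$, replace $(m,p,q)$ by $(1,1,\infty)$. This is allowed by (4), and it only strengthens the required bound.
- If $p>2$, replace $p$ by $2$, using $\|\theta_j\|_2\le2^{j(1/2-1/p)}\|\theta_j\|_p$.
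- If now $p\ge1$ and $m\ge1$, then $s\ge m-\frac12>0$ and $(1-\epsilon)2s\ge\frac23(2m-1)\ge\frac{2m}{2m+1}$. So (a) and (b) hold automatically.

We have $\|\theta_j\|_2\le\min(\|\theta_j\|_1,\|\theta_j\|_p)\lesssim2^{-j\max(1/2,\,s)}$. By (b),
$$\sum_{j\ge J^*}\|\theta_j\|_2^2\lesssim n^{-(1-\epsilon)\max(1,2s)}\le n^{-2m/(2m+1)}.$$

Choose $j_0$ with $2^{-j_0(m+1/2)}\asymp\delta$. By (a), $\sum_{j\ge j_0}\|\theta_j\|_p^p\lesssim2^{-j_0sp}$. Bound $\min(\theta_i^2,\delta^2)$ by $\delta^2$ for $j<j_0$, and by $\delta^{2-p}|\theta_i|^p$ for $j\ge j_0$. Then
$$\sum_{i\in I}\min(\theta_i^2,\delta^2)\lesssim2^{j_0}\delta^2+\delta^{2-p}2^{-j_0sp}\asymp2^{j_0}\delta^2\asymp\delta^{4m/(2m+1)}.$$
This proves the Theorem. ∎

### Remarks

1. **Discrete formulation.** The paper [F08] identifies $\theta$ with the sampled coefficients $\theta'$. Our proof covers that reading too. The left side of (13) is the mean-square error of the inverse discrete transform on the grid. Also $\sum_ta_{it}=0$ and $\sum_t|a_{it}|\lesssim(n2^{-j})^{1/2}$ for $j\ge 0$, so $|\theta_i'|\lesssim2^{-j/2}\omega_i$. Step 5 therefore applies unchanged if the Besov condition is imposed on $\theta'$.

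2. **Known variance function.** If $h$ is known and continuous near $U$, then (8) gives $h(\hat u_i)=h(u_i)+o(1)$ directly. The same proof then yields Theorem 1 of [F08], in the same range of $(m,p,q)$.

## 4. Conditions (a) and (b) are necessary

This section is not needed for the proof above.

**Proposition.** *Let $p<1<m$, and suppose that (a) or (b) fails. Let the wavelets be $r$-regular with $r>m$, as in Assumption 4 of [F08]. Then (2) fails for Poisson data and the kernel $K(v)=(2-4|v|)_+$, within a class satisfying all the assumptions of [F08] with common constants.*

*Proof.* Fix a smooth function $f$ supported in $(0,\frac12)$ with range $[-1,1]$. By the vanishing moments of $\psi$, its wavelet coefficients are $O(2^{-j(r+1/2)})$. So $f$ has finite Besov quasi-norm. We take
$$\alpha=2+c(f+g),\qquad X_t\sim\operatorname{Poisson}(\alpha_t).$$
Here $g=g_n$ will be a finite sum of wavelets supported in $(\frac12,1)$, with total variation at most $1$ and bounded Besov quasi-norm. For a small fixed $c\in(0,\frac12]$ we then have $\alpha\in\mathcal F$.

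We check the assumptions of [F08]. Assumptions 1 and 2 are clear, with $h(u)=u$. The range of $\alpha$ is the interval $[2-c,2+c]$, which gives Assumption 11.

Each value $u$ in this range is attained on $[0,\frac12]$, where $\alpha$ is Lipschitz. So, as $b\to0$ and $nb\to\infty$, at least a constant times $nb$ of the $\alpha_t$ lie within $b/4$ of $u$. This gives Assumption 10.

Poisson variables with means in $[1,3]$ have uniformly bounded exponential moments, and $\operatorname{Var}(\xi_t^2)=\alpha_t+2\alpha_t^2$. This gives Assumptions 3, 7 and 9. Assumption 8 follows from the central limit theorem, with convergence of moments, for the Poisson window sums.

*Suppose (b) fails.* Take
$$g=2^{-J^*\max(1/2,\,s)}\,\psi_{J^*k}/\operatorname{TV}(\psi),$$
with $k$ chosen so that the support lies in $(\frac12,1)$. This $g$ has the required properties. The estimator has no component at level $J^*$, so for every sample
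$$\|\bar\alpha-\alpha\|_{L_2}^2\gtrsim n^{-(1-\epsilon)\max(1,2s)}.$$
This contradicts (2).

*Suppose (a) fails.* Fix an integer $B$, and let $j_0$ be as in Step 5. For each $l=1,\dots,B$, choose $\lfloor2^{j_0}/(2l)\rfloor$ wavelets at level $j_0+l$ supported in $(\frac12,1)$. Let $g$ be $\delta$ times the sum of all the chosen wavelets.

The coefficient vector $g_j$ at level $j=j_0+l$ satisfies
$$2^{js}\|g_j\|_p\lesssim2^{ls}l^{-1/p}.$$
Because (a) fails, the right side belongs to $\ell^q$. So the Besov quasi-norm of $g$ is bounded independently of $B$. Moreover,
$$\operatorname{TV}(g)\lesssim2^{B/2}2^{3j_0/2}\delta\asymp2^{B/2}2^{j_0(1-m)}\to0 .$$
Thus $g$ has the required properties for large $n$.

Each chosen index lies in $I$ and has $\theta_i=c\delta$. By (5), $|\mu_i|\le\frac12\sqrt{\log n}+O(1)$. On $G$ we have $\lambda_i\ge\sqrt{\log n}$, since $h(u_i)\ge1$ and $N\gtrsim n^{2/3}$. As $\operatorname{Var}e_i\le3$, Chebyshev's inequality gives $\mathbb P(\hat\mu_i=0)\ge\frac12$. Hence, for large $n$,
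$$\mathbb E\|\bar\alpha-\alpha\|_{L_2}^2\gtrsim2^{j_0}\delta^2\sum_{l\le B}\frac1l\gtrsim(\log n/n)^{2m/(2m+1)}\log B,$$
with constants independent of $B$. Since $B$ is arbitrary, (2) fails. ∎

For example, take $m=2$, $p=\frac12$ and $\epsilon=\frac13$. The worst-case risk is then at least of order $n^{-2/3}$, whereas (2) would give $(\log n/n)^{4/5}$.
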